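\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\sd}{\bs\!\cdot\!\nabla}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\dqed}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Kinetic balance and spectral pollution for molecules]{Kinetic balance and spectral pollution in uncontracted Gaussian bases for molecules}
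\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Galerkin method for the Dirac operator of a molecule with point nuclei, in uncontracted Gaussian bases centred at the nuclei and subject to restricted kinetic balance. We show that this standard scheme does not exclude spectral pollution. For any two or more nuclei of subcritical charge, there is an increasing and complete sequence of such bases whose limiting spectrum fills the spectral gap. On the other hand, when the angular momenta stay bounded, the limiting essential spectrum does not meet the gap for any choice of exponents. Moreover, all eigenvalues converge with the right multiplicity if the radial limit is taken before the angular one.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $R_1,\dots,R_M\in\R^3$ be $M\geq2$ distinct points and let
\[
H=\begin{pmatrix}1+V&-i\sd\\-i\sd&-1+V\end{pmatrix},\qquad
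V(x)=-\sum_{m=1}^M\frac{\nu_m}{|x-R_m|},\qquad 0<\nu_m<1,
\]
be the Dirac operator of an electron in the field of point nuclei placed at these points. Here $\bs$ is the vector of Pauli matrices. The discrete eigenvalues of $H$ lie in the gap $(-1,1)$ of its essential spectrum, where the Rayleigh--Ritz principle gives no control on a Galerkin approximation. The approximate eigenvalues may then accumulate at points outside $\sigma(H)$. This is known as \emph{spectral pollution}.

The usual remedy in quantum chemistry is \emph{restricted kinetic balance} \cite{StaHav,DyaFae}. One selects a space $G$ for the upper spinor, normally spanned by Gaussians centred at the nuclei, and takes $\sd G$ for the lower spinor. The completeness of Gaussian bases was studied in \cite{KlaBin,Kut}. Two-centre computations with balanced bases can be found, for instance, in \cite{FilLorBan,Fer}.

The rigorous analysis of kinetic balance is due to Lewin and S\'er\'e \cite{LewSer,LewSer2}. They proved that it prevents pollution for a class of bounded attractive potentials. They also proved that, for a point nucleus, some kinetically balanced bases pollute the whole gap. Their construction inserts into $G$ a fixed linear combination of two functions with very different scales, while leaving out the two functions themselves. In the language of chemistry, their Gaussian basis is \emph{contracted}. This leaves open whether pollution can occur in an \emph{uncontracted} basis, where every Gaussian is a separate basis function.

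In this paper we settle that question for molecules. Our main result (Theorem~\ref{thm:main}) is that pollution does occur. Whatever the positions and the charges of the nuclei, any uncontracted basis can be extended to an increasing, complete sequence of uncontracted bases whose Galerkin eigenvalues accumulate at every point of $[-1,1]$. The spurious mode is a molecular effect. It is concentrated around one nucleus, but it is built from spherical Gaussians borrowed from a second nucleus, together with non-spherical Gaussians at the first one.

We also show how the phenomenon is avoided (Theorem~\ref{thm:bounded}). If the angular momenta in the bases are at most $\ell$, then the limiting essential spectrum does not meet $(-1,1)$, with no condition on the exponents. If the exponents are completed first and $\ell\to\infty$ afterwards, then the eigenvalues in the gap converge to those of $H$ with the correct multiplicities. Both theorems cover the whole subcritical range $\nu_m<1$.

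Our approach is based on the idea of Boulton, Boussa\"{\i}d and Lewin \cite{BBL} that pollution is a kind of essential spectrum. It is carried by weakly null sequences of trial vectors, so compact terms have no influence on it. The Weyl theorem of \cite{BBL} concerns semi-bounded operators, and it is shown there to fail for Dirac operators. We apply the idea instead to the quadratic form obtained by eliminating the lower spinor, as in the min-max principle of Talman \cite{Tal} and Dolbeault, Esteban and S\'er\'e \cite{DES}. This form depends on the basis. We prove that, for bounded angular momenta, it is positive up to a compact term which does not.

Section~\ref{sec:bases} contains the definitions and the elimination of the lower spinor. In Section~\ref{sec:singular} we introduce a coercivity condition on families of trial spaces and examine its effect on weakly convergent sequences. The condition is verified for bounded angular momenta in Section~\ref{sec:bounded}. In Section~\ref{sec:pollution} we construct a basis with too many low eigenvalues, and we deform it into one of the good bases of Section~\ref{sec:bounded}. The extra eigenvalues must cross the gap during the deformation.

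\section{Gaussian bases and limiting spectra}\label{sec:bases}

We write $r_m=|x-R_m|$, $v=|V|^{1/2}$ and $p=-i\nabla$. The Schwartz space of $\C^2$-valued functions on $\R^3$ is denoted by $\cS$. Norms and scalar products without a subscript are those of $L^2$, and $\|\varphi\|_{H^2}^2=\|\varphi\|^2+\|\Delta\varphi\|^2$. We will often use the identity $\|\sd\psi\|=\|\nabla\psi\|$ and Hardy's inequality $\|\psi/r_m\|\leq2\|\nabla\psi\|$.

Let $\cY_l$ be the space of $\C^2$-valued harmonic polynomials which are homogeneous of degree $l$. Let $\cS_{m,\ell}$ be the span of the functions
\[
Y(x-R_m)f(r_m^2),\qquad Y\in\cY_l,\quad l\leq\ell,\quad f\in\cS[0,\infty),
\]
where $\cS[0,\infty)$ is the scalar Schwartz space of the half-line. It consists of the elements of $\cS$ whose expansion in spherical harmonics about $R_m$ stops at degree $\ell$. We set
\[
X_\ell=\cS_{1,\ell}+\dots+\cS_{M,\ell}.
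\]
These spaces are invariant under smooth radial Fourier multipliers which are bounded with all their derivatives. The union over $\ell$ of the spaces $\cS_{1,\ell}$ is dense in $H^2$.

\begin{definition}[Uncontracted Gaussian spaces]
The \emph{shell} of centre $R_m$, angular momentum $l\geq0$ and exponent $a>0$ is the space $\{Y(x-R_m)e^{-ar_m^2}:Y\in\cY_l\}$. A \emph{Gaussian space} $G$ is a finite sum of shells. Its \emph{kinetically balanced trial space} is
\[
\cL(G)=\left\{\begin{pmatrix}\varphi\\-i\sd\psi\end{pmatrix}:\ \varphi,\psi\in G\right\},
\]
and $H_G$ is the compression of $H$ to $\cL(G)$. A sequence of Gaussian spaces $G_n\subset X_\ell$ is \emph{radially complete in $X_\ell$} if every element of $X_\ell$ is the $H^2$-limit of a sequence $\varphi_n\in G_n$.
\end{definition}

\begin{example}[Radially complete sequences]\label{ex:complete}
Let $a$ range over a set with an accumulation point in $(0,\infty)$. Then the functions $e^{-as}$ span a dense subspace of $\cS[0,\infty)$, because a tempered distribution annihilating them has zero Laplace transform. Exhausting such a set for every $m$ and every $l\leq\ell$ gives a radially complete sequence. So do the even-tempered exponents $\beta_n^j$, $|j|\leq J_n$, when $\beta_n\downarrow1$ and $\beta_n^{J_n}\to\infty$. In both cases, arbitrary shells with $l\leq\ell$ may be added.\dqed
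\end{example}

The next notions are taken from \cite{BBL}. We do not require the trial spaces to become dense.

\begin{definition}[Limiting spectra]
Let $\cL=(\cL(G_n))$ and let $\pi_n$ be the orthogonal projection onto $\cL(G_n)$. The \emph{limiting spectrum} $\sigma(H,\cL)$ is the set of limits, along subsequences, of eigenvalues of $H_{G_n}$. A number $\lambda$ lies in the \emph{limiting essential spectrum} $\sigma_\ess(H,\cL)$ if, along a subsequence, there are $\Psi_n\in\cL(G_n)$ with
\[
\|\Psi_n\|=1,\qquad\Psi_n\wto0,\qquad\pi_n(H-\lambda)\Psi_n\to0.
\]
Such a sequence is a \emph{singular $\cL$-Weyl sequence}.
\end{definition}

The only information about $H$ that we need is the following theorem of Esteban, Lewin and S\'er\'e \cite{ELS}. The operator $H$ has a unique selfadjoint realisation with domain contained in $H^{1/2}$, and its essential spectrum is $\R\setminus(-1,1)$. The levels
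\begin{equation}\label{eq:minmax}
\lambda_k=\inf_{\substack{W\subset\cS\\ \dim W=k}}\ \sup_{0\neq\Psi\in W\times\cS}\frac{\pscal{\Psi,H\Psi}}{\|\Psi\|^2}
\end{equation}
lie in $[-1,1)$ and tend to $1$. Those which exceed $-1$ are exactly the eigenvalues of $H$ in $(-1,1)$, repeated according to multiplicity.

If $G$ has dimension $d$, then $H_G$ has $2d$ eigenvalues $\mu_1\leq\dots\leq\mu_{2d}$. Testing with lower spinors shows that $\mu_d\leq-1$. We set $\lambda_k(G)=\max(-1,\mu_{d+k})$ for $k\leq d$ and $\lambda_k(G)=+\infty$ for $k>d$. For $\lambda\in(-1,1)$, let
\[
n_G(\lambda)=\#\{k:\lambda_k(G)<\lambda\},\qquad n_{\cS}(\lambda)=\#\{k:\lambda_k<\lambda\}.
\]

We now eliminate the lower spinor. For $\lambda\in(-1,1)$ and a subspace $X\subset\cS$, define
\begin{gather*}
b(\psi)=\int_{\R^3}(1+\lambda-V)|\sd\psi|^2,\qquad
Q_X(\varphi)=\sup_{\psi\in X}\big\{2\re\pscal{\varphi,-\Delta\psi}-b(\psi)\big\},\\
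S_X(\varphi)=Q_X(\varphi)-\|v\varphi\|^2+(1-\lambda)\|\varphi\|^2.
\end{gather*}
Here $Q_X(\varphi)\in[0,\infty]$ is defined for all $\varphi\in L^2$, and $S_X(\varphi)$ is defined when also $v\varphi\in L^2$. The dependence on $\lambda$ will be shown only when needed.

\begin{lemma}[Counting eigenvalues]\label{lem:count}
The restriction of $Q_X$ to $H^1$ is a quadratic form, and
\begin{equation}\label{eq:Q}
0\leq Q_X(\varphi)\leq Q_{\cS}(\varphi)=\int_{\R^3}\frac{|\sd\varphi|^2}{1+\lambda-V}\leq\frac{\|\nabla\varphi\|^2}{1+\lambda}.
\end{equation}
If $X$ is a Gaussian space or $X=\cS$, then $n_X(\lambda)$ is the maximal dimension of a subspace of $X$ on which $S_X$ is negative definite.
\end{lemma}

\begin{proof}
In $L^2((1+\lambda-V)\ud x)$, the number $Q_X(\varphi)$ is the squared norm of the projection of $(1+\lambda-V)^{-1}\sd\varphi$ onto the closure of $\sd X$. The space $\sd\cS$ is dense in $H^1$, hence in this weighted space. This gives \eqref{eq:Q}.

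For $\Psi=(\varphi,-i\sd\psi)$ we have
\begin{equation}\label{eq:form}
\pscal{\Psi,(H-\lambda)\Psi}=(1-\lambda)\|\varphi\|^2-\|v\varphi\|^2+2\re\pscal{\nabla\varphi,\nabla\psi}-b(\psi).
\end{equation}
Completing the square in $\psi$ shows that this form on $\cL(G)$ is equivalent to $S_G\oplus(-b)$. The claim for $G$ follows from Sylvester's law of inertia. For $X=\cS$, the supremum in \eqref{eq:minmax} is less than $\lambda$ if and only if $S_{\cS}$ is negative definite on $W$, by \eqref{eq:form} and the continuity of $S_{\cS}$ in $\lambda$.
\end{proof}

\section{Coercive families and the behaviour of singular sequences}\label{sec:singular}

In order to bound $Q_X(\varphi)$ from below, we have to find a good test function $\psi$ inside $X$. The following condition is in the spirit of the $T$-coercivity method for indefinite problems \cite{BCZ}.

\begin{definition}[Coercive families]
A family $\gF$ of subspaces of $\cS$ is \emph{coercive} if there is $c>1$ with the following property. For every $\eta>0$ there is a compact operator $K$ on $L^2$ such that, for all $X\in\gF$ and $\varphi\in X$, some $\psi\in X$ satisfies
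\begin{equation}\label{eq:coercive}
2\re\pscal{\nabla\varphi,\nabla\psi}\geq\eta^{-1}\|\nabla\psi\|^2+c\|v\,\sd\psi\|^2+c\|v\varphi-K\varphi\|^2-\eta\|\varphi\|^2.
\end{equation}
\end{definition}

Note that $K$ does not depend on $X$. For $\eta\leq1/2$, inequality \eqref{eq:coercive} implies
\begin{equation}\label{eq:garding}
Q_X(\varphi)\geq c\|v\varphi-K\varphi\|^2-\eta\|\varphi\|^2\qquad\forall X\in\gF,\quad\forall\varphi\in X.
\end{equation}

\begin{proposition}[Absence of singular $\cL$-Weyl sequences]\label{prop:noWeyl}
If the Gaussian spaces $G_n$ belong to a coercive family, then $\sigma_\ess(H,\cL)\cap(-1,1)=\varnothing$.
\end{proposition}

\begin{proof}
Suppose that $\Psi_n=(\varphi_n,\chi_n)$ is a singular $\cL$-Weyl sequence for $\lambda\in(-1,1)$. Let $\Psi_n^0=(\varphi_n,\chi_n^0)$ maximise \eqref{eq:form} among the elements of $\cL(G_n)$ with upper component $\varphi_n$. Then $(H-\lambda)\Psi_n^0$ is orthogonal to $\Phi_n=\Psi_n-\Psi_n^0$, and $Q_{G_n}(\varphi_n)\geq(1+\lambda)\|\chi_n^0\|^2$. Since
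\[
(1+\lambda)\|\Phi_n\|^2\leq|\pscal{\Phi_n,(H-\lambda)\Phi_n}|=|\pscal{\Phi_n,(H-\lambda)\Psi_n}|,
\]
we get $\Phi_n\to0$. Hence $S_{G_n}(\varphi_n)=\pscal{\Psi_n^0,(H-\lambda)\Psi_n}\to0$.

Take $\eta<\min(1/2,1-\lambda)$ and $1<c'<c$. As $K\varphi_n\to0$, \eqref{eq:garding} gives
\[
S_{G_n}(\varphi_n)\geq(c'-1)\|v\varphi_n\|^2+(1-\lambda-\eta)\|\varphi_n\|^2-o(1).
\]
Thus $\varphi_n\to0$ and $v\varphi_n\to0$. It follows that $Q_{G_n}(\varphi_n)\to0$, so $\chi_n^0\to0$. Then $\Psi_n\to0$, a contradiction.
\end{proof}

We also need to transfer lower bounds from a space to its approximations.

\begin{proposition}[Stability of lower bounds]\label{prop:transfer}
Let $X\subset\cS$ be invariant under $e^{t\Delta}$ for $t>0$. Let $X_n\subset X$ belong to a coercive family, and assume that every element of $X$ is the $H^2$-limit of a sequence $\zeta_n\in X_n$. Let $F$ be a bounded operator of finite rank on $L^2$, and let $0<\varepsilon'<\varepsilon<1-\lambda$. If
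\begin{equation}\label{eq:lower}
S_X(\varphi)+\|F\varphi\|^2\geq\varepsilon\|\varphi\|^2\qquad\forall\varphi\in X,
\end{equation}
then, for $n$ large enough, $S_{X_n}(\varphi)+\|F\varphi\|^2\geq\varepsilon'\|\varphi\|^2$ for all $\varphi\in X_n$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, there are $\varphi_n\in X_n$ with $\|\varphi_n\|=1$, $\varphi_n\wto\varphi$ and $S_{X_n}(\varphi_n)+\|F\varphi_n\|^2<\varepsilon'$. Since $c>1$, \eqref{eq:garding} shows that $v\varphi_n$ is bounded. Hence $v\varphi_n\wto v\varphi$.

Fix $\zeta\in X$ and take $\zeta_n\in X_n$ converging to $\zeta$ in $H^2$. Let $\eta\leq1/4$ and let $\psi_n$ be associated with $\varphi_n$ by \eqref{eq:coercive}. By Hardy's inequality, the cross term in $b(\zeta_n+\psi_n)$ is at most
\[
C\|\zeta_n\|_{H^2}\|\nabla\psi_n\|\leq(2\eta)^{-1}\|\nabla\psi_n\|^2+C_\zeta\eta.
\]
Using $\zeta_n+\psi_n$ as a test function, we obtain
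\[
Q_{X_n}(\varphi_n)\geq2\re\pscal{\varphi,-\Delta\zeta}-b(\zeta)+\|v\varphi_n-K\varphi_n\|^2-(C_\zeta+1)\eta+o(1).
\]
As $K\varphi_n\to K\varphi$,
\[
\|v\varphi_n-K\varphi_n\|^2=\|v\varphi_n\|^2-\|v\varphi\|^2+\|v\varphi-K\varphi\|^2+o(1).
\]
We drop the last square, let $n\to\infty$, then let $\eta\to0$, and take the supremum over $\zeta$. This yields
\[
\liminf_{n\to\infty}\big(Q_{X_n}(\varphi_n)-\|v\varphi_n\|^2\big)\geq Q_X(\varphi)-\|v\varphi\|^2,
\]
and therefore
\begin{equation}\label{eq:limit}
S_X(\varphi)+\|F\varphi\|^2+(1-\lambda)(1-\|\varphi\|^2)\leq\varepsilon'.
\end{equation}

Let us show that the inequality in \eqref{eq:lower} holds for $\varphi$. This function lies in the $L^2$-closure of $X$. So $e^{t\Delta}\varphi$ lies in the $H^1$-closure of $X$, and it satisfies the inequality by continuity. Since $|V|$ is superharmonic, $e^{t\Delta}|V|\leq|V|$. Jensen's inequality then gives $b(e^{t\Delta}\psi)\leq b(\psi)$, whence $Q_X(e^{t\Delta}\varphi)\leq Q_X(\varphi)$. By Fatou's lemma, $\|v\varphi\|\leq\liminf_{t\to0}\|ve^{t\Delta}\varphi\|$. Letting $t\to0$ proves the claim.

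The left side of \eqref{eq:limit} is thus at least $\varepsilon\|\varphi\|^2+(1-\lambda)(1-\|\varphi\|^2)\geq\varepsilon$, which is a contradiction.
\end{proof}

\section{Bases of bounded angular momentum}\label{sec:bounded}

In this section we show that an unfortunate choice of exponents cannot, by itself, create a singular $\cL$-Weyl sequence.

\begin{theorem}[Convergence when the radial limit comes first]\label{thm:bounded}
\leavevmode
\begin{itemize}
\item[(i)] For every $\ell$ and every sequence of Gaussian spaces $G_n\subset X_\ell$,
\[
\sigma_\ess(H,\cL)\cap(-1,1)=\varnothing.
\]
\item[(ii)] For each $\ell$, let $(G_{\ell,n})_n$ be radially complete in $X_\ell$. Then, for every $k\geq1$,
\[
\lim_{\ell\to\infty}\ \limsup_{n\to\infty}\big|\lambda_k(G_{\ell,n})-\lambda_k\big|=0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
By (ii) there are integers $n(\ell)$ such that $\lambda_k(G_{\ell,n_\ell})\to\lambda_k$ for all $k$, whenever $n_\ell\geq n(\ell)$. Since $\lambda_k\to1$, these sequences reproduce the spectrum of $H$ in the gap, with its multiplicities and with no pollution.\dqed
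\end{remark}

The proof relies on an estimate at a single nucleus and on a decoupling of the nuclei. The test function in the first of these is obtained by multiplying each Gaussian by a number which behaves like $a^{-1/2}$ for large exponents $a$. This is the only place where we use that the basis is uncontracted.

\begin{lemma}[Test functions at one centre]\label{lem:one}
Fix $m$, $\ell$ and an integer $N\geq1$. For each $\Lambda\geq1$ there are linear maps $\varphi\mapsto\Theta\varphi$ and $\varphi\mapsto\varphi^\sharp$ of $\cS_{m,\ell}$ into itself, and a quadratic form $E\geq0$, with the following properties. The map $\Theta$ is a multiple of the identity on each shell in $\cS_{m,\ell}$. The map $\varphi\mapsto r_m^{-1/2}(\varphi-\varphi^\sharp)$ is compact for the $L^2$ norm. Finally, with $C$ independent of $\Lambda$,
\begin{gather}
\re\pscal{\nabla\varphi,\nabla\Theta\varphi}\geq(1-C/\Lambda)E(\varphi),\label{eq:a}\\
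\|r_m^{-1/2}\sd\Theta\varphi\|^2\leq(1+C/\Lambda)E(\varphi),\qquad\|r_m^{-1/2}\varphi^\sharp\|^2\leq E(\varphi),\label{eq:b}\\
\|\nabla\Theta\varphi\|^2+\|\varphi^\sharp\|^2\leq C\Lambda^{-1/2}E(\varphi),\label{eq:c}\\
\|(\Theta-\Lambda^{-1/2})\varphi\|_{H^2}\leq C\Lambda^{-1/2}\big\||p|^{2N}\varphi\big\|_{H^2}.\label{eq:d}
\end{gather}
\end{lemma}

\begin{proof}
We take $R_m=0$ and write $r=|x|$, $s=r^2$ and $\|f\|_\alpha^2=\int_0^\infty|f(s)|^2s^\alpha\ud s$. We will use Hardy's inequality in the form
\begin{equation}\label{eq:hardy}
\|f\|_\alpha\leq\frac2{\alpha+1}\|f'\|_{\alpha+2},\qquad\alpha>-1.
\end{equation}

\emph{Reduction to the half-line.} The space $\cY_l$ has a basis, orthonormal on the unit sphere, made of polynomials of two types. Either $\sd Y=0$, or $l\geq1$ and $Y=(\bs\cdot x)Y_0$ with $Y_0\in\cY_{l-1}$ and $\sd Y_0=0$. This is the usual partial wave decomposition \cite[Section~4.6]{Tha}. Different partial waves are orthogonal on every sphere, and so are their images under $\sd$. It is therefore enough to consider $\varphi=Yf(r^2)$ for one such $Y$. We have
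\begin{equation}\label{eq:norms}
\big\||p|^j(Yf)\big\|^2=\tfrac12\,4^j\|f^{(j)}\|^2_{l+j+1/2}\quad(j=0,1,\dots),\qquad\|r^{-1/2}Yf\|^2=\tfrac12\|f\|_l^2.
\end{equation}
Indeed, on the pair $e^{-as},e^{-a's}$, both sesquilinear forms in the first identity equal $\frac12(4aa')^j\Gamma(l+j+\frac32)(a+a')^{-l-j-3/2}$, and the general case follows by density.

For the first type, $\sd(Yf)=2(\bs\cdot x)Yf'$, and $\|r^{-1/2}\sd(Yf)\|^2=2\|f'\|^2_{l+1}$. For the second type, $\sd(Yf)=Y_0\big((2l+1)f+2sf'\big)$. An integration by parts and \eqref{eq:hardy} give
\[
\|r^{-1/2}\sd(Yf)\|^2=2\|f'\|_{l+1}^2+\frac{2l+1}2\|f\|^2_{l-1}\leq\frac{2(l+1)^2}{l^2}\|f'\|^2_{l+1}.
\]
Hence, in both cases,
\begin{equation}\label{eq:W}
\|r^{-1/2}\sd(Yf)\|^2\leq2(l+1)^2\|f'\|_{l+1}^2.
\end{equation}

\emph{Functional calculus.} Let $A=-\mathrm{d}/\mathrm{d}s$, so that $\vartheta(A)e^{-as}=\vartheta(a)e^{-as}$. The translations $e^{-uA}f=f(\cdot+u)$, $u\geq0$, are contractions for $\|\cdot\|_\alpha$ when $\alpha\geq0$. Let $\vartheta$ be analytic for $\re a>0$ and continuous on the closed half-plane, including infinity. Von Neumann's inequality \cite{SzNF}, applied to $\vartheta$ and to $e^{-u\vartheta}$, gives
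\begin{equation}\label{eq:vN}
\|\vartheta(A)f\|_\alpha\leq\sup|\vartheta|\,\|f\|_\alpha,\qquad\re\vartheta\geq0\ \Longrightarrow\ \re\pscal{f,\vartheta(A)f}_\alpha\geq0.
\end{equation}
The operators $(\mu+A)^{\pm1/2}$, $\mu\geq0$, and $(1+A)^{-1}$ commute and act continuously on $\cS[0,\infty)$, as can be seen from their integral representations in terms of $e^{-uA}$. With $h_u(s)=h((1+u)s)$, two of these representations read
\[
s^{1/2}A^{1/2}h=\frac1{2\sqrt\pi}\int_0^\infty(h-h_u)\frac{\ud u}{u^{3/2}},\qquad
s^{-1/2}A^{-1/2}h=\frac1{\sqrt\pi}\int_0^\infty h_u\frac{\ud u}{u^{1/2}}.
\]
Now $\|h_u\|_\alpha=(1+u)^{-(\alpha+1)/2}\|h\|_\alpha$. We apply the Cauchy--Schwarz and Minkowski inequalities and evaluate the resulting beta integrals. With $\gamma=\Gamma(\frac{l+3}2)/\Gamma(\frac{l+2}2)$, we find
\begin{equation}\label{eq:frac}
\begin{gathered}
\re\pscal{A^{1/2}h,h}_{l+3/2}\geq\gamma\|h\|_{l+1}^2,\\
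\|A^{-1/2}h\|_l\leq\frac{2\gamma}{l+1}\|h\|_{l+1},\qquad\|A^{-1/2}h\|_{l+1/2}\leq C\|h\|_{l+3/2}.
\end{gathered}
\end{equation}

\emph{Definition of $E$ and $\varphi^\sharp$.} Set $\tau=\gamma/(l+1)^2$, $\vartheta_0(a)=(\Lambda+a/\tau^2)^{-1/2}$ and
\[
g=\vartheta_0(A)f,\qquad f^\sharp=\tau^{-1}A^{1/2}g,\qquad\varphi^\sharp=Yf^\sharp,\qquad E(\varphi)=2\re\pscal{f',g'}_{l+3/2}.
\]
The function $(\Lambda+a/\tau^2)^{1/2}-(a/\tau^2)^{1/2}$ has non-negative real part on the half-plane. By \eqref{eq:vN} and \eqref{eq:frac},
\begin{equation}\label{eq:E1}
E(\varphi)\geq\frac2\tau\re\pscal{A^{1/2}g',g'}_{l+3/2}\geq2(l+1)^2\|g'\|_{l+1}^2.
\end{equation}
Also $\re(1/\vartheta_0)\geq\Lambda^{1/2}$, that is, $|2\Lambda^{1/2}\vartheta_0-1|\leq1$. Hence $\|2\Lambda^{1/2}g'-f'\|_{l+3/2}\leq\|f'\|_{l+3/2}$, which means that
\begin{equation}\label{eq:E2}
E(\varphi)\geq2\Lambda^{1/2}\|g'\|^2_{l+3/2}.
\end{equation}
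Since $f^\sharp=-\tau^{-1}A^{-1/2}g'$, \eqref{eq:frac} gives $\frac12\|f^\sharp\|_l^2\leq2(l+1)^2\|g'\|_{l+1}^2$ and $\|f^\sharp\|_{l+1/2}\leq C\|g'\|_{l+3/2}$. This proves the bounds on $\varphi^\sharp$ in \eqref{eq:b} and \eqref{eq:c}.

The function $(1+a)\big(1-\tau^{-1}a^{1/2}\vartheta_0(a)\big)$ is admissible in \eqref{eq:vN}, so
\[
\|f-f^\sharp\|_l\leq C_\Lambda\|(1+A)^{-1}f\|_l.
\]
Consider $(1+A)^{-1}$ as an operator from $L^2(s^{l+1/2}\ud s)$ to $L^2(s^l\ud s)$. After removing the weights, its kernel is bounded by $u^{-1/4}e^{s-u}$ for $s<u$ and vanishes otherwise. The part $u\leq T$ is Hilbert--Schmidt and the rest has norm at most $T^{-1/4}$. The compactness statement follows.

\emph{Definition of $\Theta$.} Set $\Theta\varphi=Y\vartheta(A)f$, where
\[
\vartheta(a)=\Lambda^{-1/2}-\big(\Lambda^{-1/2}-\vartheta_0(a)\big)\Big(\frac a{1+a}\Big)^N.
\]
This function depends on $Y$ only through $l$, so $\Theta$ is scalar on each shell. On the half-plane we have
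\[
|\Lambda^{-1/2}-\vartheta_0|\leq\frac{|a|\,|\vartheta_0|}{2\Lambda\tau^2},\qquad\Big|1-\Big(\frac a{1+a}\Big)^N\Big|\leq\frac N{|1+a|},\qquad|\vartheta_0|\leq\sqrt2\re\vartheta_0.
\]
Therefore $|\vartheta/\vartheta_0|\leq1+C/\Lambda$ and $\re\big(\vartheta-(1-C/\Lambda)\vartheta_0\big)\geq0$. By \eqref{eq:vN}, the second property gives \eqref{eq:a}. The first one, together with \eqref{eq:W}, \eqref{eq:E1} and \eqref{eq:E2}, gives the remaining parts of \eqref{eq:b} and \eqref{eq:c}.

Finally, $\vartheta-\Lambda^{-1/2}$ is the product of $a^N$ and a function bounded by $2\Lambda^{-1/2}$. By $N$ applications of \eqref{eq:hardy},
\[
\|f^{(N+j)}\|_{l+j+1/2}\leq C\|f^{(2N+j)}\|_{l+2N+j+1/2}.
\]
Taking $j=0,2$ and using \eqref{eq:norms} and \eqref{eq:vN}, we get \eqref{eq:d}.
\end{proof}

Functions attached to different nuclei become almost linearly dependent at low momentum. The next lemma shows that this degeneracy has finite order. Estimate \eqref{eq:d} is designed to absorb it.

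\begin{lemma}[Decoupling of the centres]\label{lem:decouple}
For each $\ell$ there are $N\geq1$ and $C$ such that, for all $\varphi_m\in\cS_{m,\ell}$ and $m'\neq m$,
\begin{gather}
\big\|\min(1,|p|)^{2N}\varphi_m\big\|\leq C\|\varphi_1+\dots+\varphi_M\|,\label{eq:stable}\\
|\pscal{\nabla\varphi_m,\nabla\varphi_{m'}}|\leq C\|\varphi_m\|\,\|\nabla\varphi_{m'}\|,\label{eq:cross}\\
\|r_{m'}^{-1/2}\varphi_m\|\leq C\min\big(\|\varphi_m\|,\|r_m^{-1/2}\varphi_m\|\big).\label{eq:newton}
\end{gather}
\end{lemma}

\begin{proof}
On the sphere of radius $k$, the Fourier transform $\widehat\varphi_m(k\omega)$ is a linear combination of the functions
\begin{equation}\label{eq:fibre}
\omega\longmapsto e^{-ik\omega\cdot R_m}Y(\omega),
\end{equation}
where $Y$ runs over an orthonormal basis of the spherical harmonics of degree at most $\ell$. Let $\Xi(k)$ be the Gram matrix of these functions for all $m$ and $Y$. It is analytic in $k\in\R$, with bounded derivatives. Its diagonal blocks equal the identity. The other blocks are bounded by $C/k$, by one integration by parts in the cosine of the angle between $\omega$ and $R_m-R_{m'}$. This proves \eqref{eq:cross}.

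We claim that $\Xi(k)$ is invertible for $k>0$. Suppose that $\sum_me^{-ik\omega\cdot R_m}P_m(\omega)=0$ on the unit sphere, with polynomials $P_m$. Take a plane through the origin on which the $R_m$ have distinct projections, and parametrise its unit circle by $z=e^{i\theta}$. The relation becomes $\sum_me^{\alpha_mz+\beta_m/z}\widetilde P_m(z)=0$, with distinct $\alpha_m$ and Laurent polynomials $\widetilde P_m$. It extends to all $z\neq0$. Letting $z\to\infty$ along a ray on which the numbers $\re(\alpha_mz)$ are distinct, we see that every $\widetilde P_m$ vanishes. Almost every plane is admissible, so the $P_m$ vanish on the sphere.

Since $\Xi(k)\to1$ at infinity and $\det\Xi$ vanishes to finite order at $0$, we get $\Xi(k)\geq C^{-1}\min(1,k)^{4N}$ for some $N$. This is \eqref{eq:stable}.

On each sphere centred at $R_m$, the maximum of $|\varphi_m|^2$ is at most $C$ times its mean. By Newton's theorem, the mean of $1/r_{m'}$ on that sphere is $1/\max(r_m,|R_m-R_{m'}|)$. This gives \eqref{eq:newton}.
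\end{proof}

In the next two proofs, $j(p)$ is a smooth radial Fourier multiplier of compact support, with $0\leq j\leq1$ and $j=1$ on the unit ball.

\begin{lemma}[Coercivity uniform in the exponents]\label{lem:radial}
For each $\ell$, the family formed by $X_\ell$ and all the Gaussian spaces contained in it is coercive.
\end{lemma}

\begin{proof}
Let $\nu=\max_m\nu_m$ and fix $1<c<1/\nu$. Take $N$ from Lemma~\ref{lem:decouple}, and let $\Theta_m$ and $E_m$ be given by Lemma~\ref{lem:one} at the centre $R_m$. By \eqref{eq:stable}, each $\varphi\in X_\ell$ has a unique decomposition $\varphi=\sum_m\varphi_m$ with $\varphi_m\in\cS_{m,\ell}$. We choose
\[
\psi=\sum_m\Theta_m\varphi_m.
\]
Then $\psi\in X_\ell$, and $\psi$ belongs to every Gaussian subspace of $X_\ell$ which contains $\varphi$.

Put $u_m=(1-j(p))\varphi_m$, $E=\sum_mE_m(u_m)$ and $u^\sharp=\sum_mu_m^\sharp$. We have $\varphi=j(p)\varphi+\sum_mu_m$ and $\psi=\sum_m\Theta_mu_m+\varrho$, where
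\[
\varrho=\Lambda^{-1/2}j(p)\varphi+\sum_m(\Theta_m-\Lambda^{-1/2})j(p)\varphi_m.
\]
By \eqref{eq:stable} and \eqref{eq:d},
\[
\|u_m\|\leq C\|\varphi\|,\qquad\|\varrho\|_{H^2}\leq C\Lambda^{-1/2}\|\varphi\|.
\]
The map
\[
K\varphi=v(\varphi-u^\sharp)=v\,j(p)\varphi+\sum_mv(u_m-u_m^\sharp)
\]
is compact for the $L^2$ norm on $X_\ell$, by Lemma~\ref{lem:one}, \eqref{eq:newton} and the compactness of $v\,j(p)$. We extend it by continuity, and by zero on $X_\ell^\perp$.

Let $\cR=\Lambda^{-1/4}(E+\|\varphi\|^2)$. From \eqref{eq:a}, \eqref{eq:cross} and \eqref{eq:c},
\begin{align*}
\re\pscal{\nabla\varphi,\nabla\psi}&\geq(1-C/\Lambda)E-C\|\varphi\|\sum_m\|\nabla\Theta_mu_m\|-\|\varphi\|\,\|\Delta\varrho\|\\
&\geq E-C\cR,
\end{align*}
and $\|\nabla\psi\|^2\leq C\cR$. Since $\sd\Theta_{m'}u_{m'}\in\cS_{m',\ell+1}$, we may use \eqref{eq:newton} with $\ell+1$ to get
\[
\|r_m^{-1/2}\sd\psi\|\leq\|r_m^{-1/2}\sd\Theta_mu_m\|+C\sum_{m'\neq m}\|\nabla\Theta_{m'}u_{m'}\|+C\|\varrho\|_{H^2}.
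\]
Similarly, $\|r_m^{-1/2}u^\sharp\|\leq\|r_m^{-1/2}u_m^\sharp\|+C\sum_{m'\neq m}\|u_{m'}^\sharp\|$. We square these inequalities, multiply them by $\nu_m$ and sum over $m$. By \eqref{eq:b} and \eqref{eq:c},
\[
\|v\,\sd\psi\|^2+\|vu^\sharp\|^2\leq2\nu E+C\cR.
\]
Altogether,
\[
2\re\pscal{\nabla\varphi,\nabla\psi}-\eta^{-1}\|\nabla\psi\|^2-c\|v\,\sd\psi\|^2-c\|vu^\sharp\|^2\geq2(1-c\nu)E-C_\eta\cR.
\]
For $\Lambda$ large, depending on $\eta$ but not on $\varphi$, the right side is at least $-\eta\|\varphi\|^2$. As $vu^\sharp=v\varphi-K\varphi$, this is \eqref{eq:coercive}.
\end{proof}

\begin{lemma}[Coercivity uniform in the angular momentum]\label{lem:angular}
There is $\ell_1$ such that the family $\{X_\ell:\ell\geq\ell_1\}$ is coercive.
\end{lemma}

\begin{proof}
The constant $c$ in the previous proof does not depend on $\ell$. Fix $1<c'<c$ and $C_0$ such that $c'\|y+z\|^2\leq c\|y\|^2+C_0\|z\|^2$ for all $y,z$. Choose $\ell_1\geq2C_0M$.

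Let $\Pi$ be the orthogonal projection which acts, on each sphere in Fourier space, as the projection onto the span of the functions \eqref{eq:fibre} for all $m$ and all $Y$ of degree at most $\ell_1$. It commutes with radial multipliers and equals the identity on $X_{\ell_1}$. For $k\geq1$, the matrix $\Xi(k)^{-1}$ is bounded with all its derivatives. Hence $\Pi(1-j(p/\kappa))$ maps $\cS$ into $X_{\ell_1}$ for every $\kappa\geq1$.

Let $\ell\geq\ell_1$, $\varphi\in X_\ell$ and $\kappa=\max(1,1/\eta)$. Set
\[
\varphi'=\Pi(1-j(p))\varphi,\qquad\varphi''=(1-\Pi)(1-j(p/\kappa))\varphi,\qquad\psi''=|p|^{-1}\varphi''.
\]
Let $\psi'\in X_{\ell_1}$ and $K'$ be given by Lemma~\ref{lem:radial} for $\varphi'\in X_{\ell_1}$ and a parameter $\eta'$. Then $\psi=\psi'+\psi''\in X_\ell$ and $\|\nabla\psi\|^2=\|\nabla\psi'\|^2+\|\nabla\psi''\|^2$. Moreover,
\[
|\pscal{\nabla(\varphi-\varphi'),\nabla\psi'}|=|\pscal{\nabla j(p)\varphi,\nabla\psi'}|\leq C\|\varphi\|\,\|\nabla\psi'\|.
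\]
So, for $\eta'$ small enough in terms of $\eta$,
\begin{equation}\label{eq:prime}
2\re\pscal{\nabla\varphi,\nabla\psi'}\geq\eta^{-1}\|\nabla\psi'\|^2+c\|v\,\sd\psi'\|^2+c\|v\varphi'-K'\varphi'\|^2-\eta\|\varphi\|^2.
\end{equation}

Let $E''=\||p|^{1/2}\varphi''\|^2$. Then $\pscal{\nabla\varphi,\nabla\psi''}\geq E''$ and $\|\nabla\psi''\|^2\leq\eta E''$. The functions $\varphi''$ and $\sd\psi''$ contain no harmonics of degree less than $\ell_1$ about any $R_m$. On functions with this property about a given $R_m$, Hardy's inequality improves to $r_m^{-2}\leq\ell_1^{-2}|p|^2$. They form a subspace which reduces both $r_m$ and $|p|$. By the operator monotonicity of the square root, $r_m^{-1}\leq|p|/\ell_1$ on that subspace. Thus
\[
C_0\big(\|v\varphi''\|^2+\|v\,\sd\psi''\|^2\big)\leq\frac{2C_0M}{\ell_1}E''\leq E'',
\]
and therefore
\[
2\re\pscal{\nabla\varphi,\nabla\psi''}\geq\eta^{-1}\|\nabla\psi''\|^2+C_0\|v\,\sd\psi''\|^2+C_0\|v\varphi''\|^2.
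\]
Adding \eqref{eq:prime} gives \eqref{eq:coercive} with the constant $c'$ and $K\varphi=K'\varphi'+v(\varphi-\varphi'-\varphi'')$. This operator does not depend on $\ell$. It is compact because $\varphi-\varphi'-\varphi''$ has Fourier support in a fixed ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Statement (i) follows from Lemma~\ref{lem:radial} and Proposition~\ref{prop:noWeyl}.

For (ii), first let $\lambda_k<\lambda<1$. By Lemma~\ref{lem:count}, $S_{\cS}$ is negative definite on a subspace of dimension $k$. This form is continuous on $H^1$, so for $\ell$ large and then $n$ large the subspace can be taken inside $G_{\ell,n}$. As $S_{G_{\ell,n}}\leq S_{\cS}$, we get $\lambda_k(G_{\ell,n})<\lambda$. If $\lambda_k=-1$, there is nothing more to prove.

Otherwise, let $-1<\lambda<\lambda'<\lambda_k$ and let $q=S_{\cS,\lambda'}$. Take a subspace $W\subset\cS$ of maximal dimension on which $q$ is negative definite, so that $\dim W\leq k-1$. Let $P$ be the $q$-orthogonal projection onto $W$. By maximality, $q\geq0$ on its kernel. For $w\in W$, the functional $q(w,\cdot)$ is bounded for the $L^2$ norm, because $(1+\lambda'-V)^{-1}$ is bounded and Lipschitz, and $Vw\in L^2$. Hence
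\[
q(\varphi)\geq q(P\varphi)=-\|F\varphi\|^2
\]
for a bounded operator $F$ of rank at most $k-1$. Since $S_{\cS,\lambda}\geq q+(\lambda'-\lambda)\|\cdot\|^2$, inequality \eqref{eq:lower} holds on $\cS$ with $\varepsilon=\lambda'-\lambda$.

We now apply Proposition~\ref{prop:transfer} twice. By Lemma~\ref{lem:angular}, \eqref{eq:lower} holds on $X_\ell$ with $\varepsilon/2$, for all large $\ell$. For each such $\ell$, by Lemma~\ref{lem:radial}, it holds on $G_{\ell,n}$ with $\varepsilon/4$, for all large $n$. Then $S_{G_{\ell,n}}$ is positive on a subspace of codimension at most $k-1$, and so $\lambda_k(G_{\ell,n})\geq\lambda$.
\end{proof}

\section{Spectral pollution in uncontracted bases}\label{sec:pollution}

We now come to our main result. It shows that completeness cannot replace the order of limits in Theorem~\ref{thm:bounded}.

\begin{theorem}[Uncontracted Gaussians can pollute the whole gap]\label{thm:main}
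Let $M\geq2$ and $0<\nu_m<1$. For every Gaussian space $Z$ and every non-empty open interval $J\subset(-1,1)$, there is a Gaussian space $G\supset Z$ such that $H_G$ has an eigenvalue in $J$.

Consequently, there are Gaussian spaces $Z\subset G_1\subset G_2\subset\cdots$ such that $\bigcup_n\cL(G_n)$ is dense in $H^1(\R^3,\C^4)$ and
\[
[-1,1]\subset\sigma(H,\cL).
\]
\end{theorem}

\begin{remark}
When all $\nu_m<\sqrt3/2$, the domain of $H$ is $H^1$. The above sequence is then dense in the graph norm, as required in \cite{BBL,LewSer}.\dqed
\end{remark}

\begin{remark}
The spurious upper spinor is close to $1/r_1$ between a small radius $\delta$ and twice the distance to a second nucleus. Its potential energy is of order $-\log(1/\delta)$. Since $1/r_1$ is harmonic, it couples to the lower spinor $\sd\psi$ only at the two ends of this range. We choose the basis so that this coupling stays bounded as $\delta\to0$. The gain is only logarithmic, and we make no claim about the size of the bases involved, nor about any particular tabulated basis.\dqed
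\end{remark}

The proof is based on the following statement.

\begin{proposition}[Variational collapse]\label{prop:collapse}
For every Gaussian space $Z$ and every $\lambda\in(-1,1)$, there is a Gaussian space $G\supset Z$ with $n_G(\lambda)\geq n_{\cS}(\lambda)+2$.
\end{proposition}

\begin{proof}
We need Gaussians on the line whose span is rich inside an interval and negligible outside a slightly larger one. This behaviour is familiar from the theory of incomplete and weighted polynomials \cite{Lor,MhaSaf}. We prove the version that we use.

\begin{lemma}[Gaussians confined to an interval]\label{lem:interval}
Let $0<\rho_1<\rho_2$ and $\varepsilon>0$. Let $y_0$ be smooth, even and supported in $[-\rho_1,\rho_1]$. There is a space $\cE$, spanned by finitely many functions $e^{-at^2}$ with $a>0$, such that
\begin{itemize}
\item[(a)] $\|y-y_0\|_{H^1(\R)}<\varepsilon$ for some $y\in\cE$;
\item[(b)] $\|y\|_{H^1(|t|>\rho_2)}\leq\varepsilon\|y'\|_{L^2(\R)}$ for all $y\in\cE$.
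\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
Fix $\rho_1<\rho<\rho'<\rho_2$. Let $P_h$ be the spectral projection of $-h^2\partial_t^2+t^2$ for the interval $[0,\rho^2]$. As $h\to0$, this operator converges to $t^2$ on the common core $C_c^\infty(\R)$, hence in the strong resolvent sense. So $P_h$ converges strongly to the indicator function of $[-\rho,\rho]$. The operators $t^2P_h$ are uniformly bounded, by the three-term recurrence of the Hermite functions.

Let $e$ be a real normalised eigenfunction with eigenvalue at most $\rho^2$, and let $I(t)=\int_t^\infty e^2$. For $t\geq\rho'$, the eigenvalue equation gives $(e^2)''\geq c^2h^{-2}e^2$ with $c^2=2(\rho'^2-\rho^2)$. Hence $I''\geq c^2h^{-2}I$ there, and $I(\rho_2)\leq\exp(-c(\rho_2-\rho')/h)$ by the maximum principle. Since $P_h$ has rank $O(1/h)$, the operator $\mathbf 1_{|t|>\rho_2}P_h$ tends to zero in norm. By the Cauchy--Schwarz inequality, so does $t\,\mathbf 1_{|t|>\rho_2}P_h$.

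The odd functions in the range of $P_h$ are the products of $e^{-t^2/2h}$ with the odd polynomials of degree at most $2n+1$, for some $n$. By counting dimensions, differentiation is a bijection from
\[
\cE_h=\operatorname{Span}\{t^{2i}e^{-t^2/2h}:0\leq i\leq n\}
\]
onto that space. Recall that $\|y\|_{L^2(t_0,\infty)}\leq2\|ty'\|_{L^2(t_0,\infty)}$ for $t_0\geq0$. Thus, for $h$ small, $\cE_h$ satisfies (b) with $\varepsilon/2$. Define $y_h\in\cE_h$ by $y_h'=P_hy_0'$. Then $y_h'\to y_0'$ in $L^2$ and $t^2y_h'$ is bounded in $L^2$. So $t(y_h'-y_0')\to0$ in $L^2$, and $y_h\to y_0$ in $H^1$. This gives (a).

Now fix such an $h$. Divided differences show that $\cE_h$ is the limit in $H^1$ of the span of $n+1$ Gaussians whose distinct exponents tend to $1/2h$. Both properties persist when the exponents are close enough to $1/2h$.
\end{proof}

We return to the proposition. After enlarging $Z$, we may assume that it contains a subspace $W$ of dimension $n_{\cS}(\lambda)$ on which $S_{\cS}$ is negative definite. For some $\theta>0$,
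\begin{equation}\label{eq:Wneg}
(1+\theta)Q_{\cS}(w)-\|vw\|^2+(1-\lambda)\|w\|^2\leq-\theta\|w\|^2\qquad\forall w\in W.
\end{equation}
Place $R_1$ at the origin and write $r=|x|$, $R=|R_2|$. Let $\delta>0$ be small. The constants $C$ below may depend on $Z$, $W$, $\theta$, $\lambda$ and the nuclei, but not on $\delta$.

\emph{Construction of $G$.} Choose a smooth even function $y_0$ with $0\leq y_0\leq1$ and $|y_0'|\leq2/\delta$, equal to $1$ for $|t|\leq R-3\delta$ and to $0$ for $|t|\geq R-2\delta$. Let $\cE$ be given by Lemma~\ref{lem:interval} with $\rho_1=R-2\delta$, $\rho_2=R-\delta$ and $\varepsilon=\delta$. For even $y\in H^1(\R)$, define the radial function
\[
Ty=\frac{y(r-R)-y(r+R)}r.
\]
Since $\|\nabla(u/r)\|^2=4\pi\int_0^\infty|u'|^2\ud r$ when $u(0)=0$, the map $T$ is bounded into $H^1(\R^3)$. The scalar function $\varphi_0=Ty_0$ satisfies
\begin{equation}\label{eq:phi0}
\|\varphi_0\|\leq C,\qquad\|\nabla\varphi_0\|\leq C\delta^{-1/2},\qquad\|v\varphi_0\|^2\geq4\pi\nu_1\log\frac R{3\delta}.
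\end{equation}

Write $f_{\rm av}$ for the mean of $f$ over the spheres centred at the origin. A direct computation gives
\[
\big(e^{-ar_2^2}\big)_{\rm av}=\frac1{4aR}\,T\big(e^{-at^2}\big).
\]
By (a), there is a combination $f$ of the functions $e^{-ar_2^2}$, with the exponents of $\cE$, such that $\|f_{\rm av}-\varphi_0\|_{H^1}\leq C\delta$. The function $f-f_{\rm av}$ has zero spherical means. By Example~\ref{ex:complete}, it can be approximated in $H^1$ by Gaussians centred at the origin with $l\geq1$.

Let $G$ be the sum of $Z$, of the shells at $R_2$ with $l=0$ and the exponents of $\cE$, and of sufficiently many shells at the origin with $l\geq1$. Then there is a scalar function $\varphi$ such that
\begin{equation}\label{eq:phi}
\varphi\,\xi\in G\quad\forall\xi\in\C^2,\qquad\|\varphi-\varphi_0\|_{H^1}\leq1.
\end{equation}
The shells of the last group have zero spherical means, however many of them we take. Hence every $\psi\in G$ satisfies
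\begin{equation}\label{eq:average}
\psi_{\rm av}=z+Ty,\qquad z\in Z_{\rm av}:=\{w_{\rm av}:w\in Z\},\quad y\in\cE\otimes\C^2.
\end{equation}

\emph{The coupling is bounded.} We claim that
\begin{equation}\label{eq:claim}
|\pscal{\nabla(\varphi_0\xi),\nabla\psi}|\leq C|\xi|\,b(\psi)^{1/2}\qquad\forall\psi\in G,\quad\forall\xi\in\C^2.
\end{equation}
We may take $|\xi|=1$. The left side depends only on $\psi_{\rm av}$. Introduce the norm
\[
\tn{\zeta}^2=\int_{\R^3}\Big(1+\frac1{\max(r,\delta)}\Big)|\nabla\zeta|^2\leq\frac2\delta\|\nabla\zeta\|^2.
\]
By the partial wave decomposition, $\sd\psi_{\rm av}$ and $\sd(\psi-\psi_{\rm av})$ are orthogonal on every sphere centred at the origin. Also $|\sd\psi_{\rm av}|=|\nabla\psi_{\rm av}|$. As $-V\geq\nu_1/r$, it follows that $\tn{\psi_{\rm av}}^2\leq Cb(\psi)$.

With $y$ and $z$ as in \eqref{eq:average}, let $\tilde y=y-y(\rho_2)$ on $[-\rho_2,\rho_2]$ and $\tilde y=0$ elsewhere. Set $\tilde\psi=z+T\tilde y$, and note that $T\tilde y$ is supported in $\delta\leq r\leq2R-\delta$. The space $Z_{\rm av}$ is finite dimensional and independent of $\delta$. Its elements are real analytic Schwartz functions, so $\|\nabla z\|_{L^2(r>2R)}$ is a norm on it. Since $\tilde\psi=z$ for $r>2R$, we obtain
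\begin{equation}\label{eq:split}
\tn z+\|\Delta z\|\leq C\tn{\tilde\psi},\qquad\text{and hence}\qquad\tn{T\tilde y}\leq C\tn{\tilde\psi}.
\end{equation}
By (b), $\|y-\tilde y\|_{H^1}\leq C\delta\|y'\|$ and $\|y'\|\leq2\|\tilde y'\|\leq C\tn{T\tilde y}$. Therefore
\begin{equation}\label{eq:error}
\|\nabla(\psi_{\rm av}-\tilde\psi)\|\leq C\delta\tn{\tilde\psi},\qquad\tn{\psi_{\rm av}-\tilde\psi}\leq C\delta^{1/2}\tn{\tilde\psi}.
\end{equation}
For $\delta$ small, this shows that $\tn{\tilde\psi}\leq2\tn{\psi_{\rm av}}\leq Cb(\psi)^{1/2}$.

We now estimate separately the contributions of $\psi_{\rm av}-\tilde\psi$, $z$ and $T\tilde y$ to \eqref{eq:claim}. The first is at most $C\delta^{1/2}\tn{\tilde\psi}$, by \eqref{eq:phi0} and \eqref{eq:error}. The second is at most $\|\varphi_0\|\,\|\Delta z\|\leq C\tn{\tilde\psi}$. For the third, write $\zeta(r)=T\tilde y=\tilde y(r-R)/r$. Since $y_0$ and $\tilde y$ are even,
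\begin{align*}
|\pscal{\nabla(\varphi_0\xi),\nabla\zeta}|&=8\pi\Big|\int_{2\delta}^{3\delta}y_0'(r-R)\,\xi^*(r\zeta)'\ud r\Big|\\
&\leq C\delta^{-1/2}\Big(\int_\delta^{3\delta}|(r\zeta)'|^2\ud r\Big)^{1/2}.
\end{align*}
As $\zeta(\delta)=0$, Poincar\'e's inequality gives
\[
\int_\delta^{3\delta}|(r\zeta)'|^2\ud r\leq C\delta^2\int_\delta^{3\delta}|\zeta'|^2\ud r\leq C\delta\int_\delta^{3\delta}|\zeta'|^2\,r\ud r\leq C\delta\tn\zeta^2.
\]
By \eqref{eq:split}, the third contribution is also at most $C\tn{\tilde\psi}$. This proves \eqref{eq:claim}.

\emph{Conclusion.} From \eqref{eq:claim} we get $Q_G(\varphi_0\xi)\leq C|\xi|^2$. By \eqref{eq:Q}, \eqref{eq:phi0} and \eqref{eq:phi},
\[
Q_G(\varphi\xi)\leq C|\xi|^2,\qquad\|\varphi\|\leq C,\qquad\|v\varphi\|^2\geq2\pi\nu_1\log(1/\delta)-C.
\]
For $w\in W$ we have
\[
Q_G(w+\varphi\xi)\leq(1+\theta)Q_{\cS}(w)+(1+\theta^{-1})Q_G(\varphi\xi).
\]
The other cross terms in $S_G(w+\varphi\xi)$ are bounded by $C\|w\|\,|\xi|$, since $\|Vw\|\leq C\|w\|$ on $W$. Hence, by \eqref{eq:Wneg},
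\[
S_G(w+\varphi\xi)\leq-\theta\|w\|^2+C\|w\|\,|\xi|+\big(C-2\pi\nu_1\log(1/\delta)\big)|\xi|^2.
\]
For $\delta$ small, the right side is negative for all $(w,\xi)\neq0$. So $S_G$ is negative definite on a subspace of dimension $n_{\cS}(\lambda)+2$, and Lemma~\ref{lem:count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H_G$ has no eigenvalue in $J$ for any Gaussian space $G\supset Z$. Fix $\lambda\in J$ different from all the $\lambda_k$. We first show that $n_G(\lambda)$ is then the same for all $G\supset Z$.

Let $G\supset Z$, fix $m$ and $l$, and let $G_a$ be the sum of $G$ and the shell with parameters $(m,l,a)$. This sum is direct, except for the finitely many $a$ for which the shell already lies in $G$. At those values we redefine $G_a$, multiplying the shell by $r_m^2$. Divided differences show that $G_a$ then has constant dimension and depends continuously on $a\in(0,\infty)$ in the topology of $\cS$. Hence the eigenvalues of $H_{G_a}$ are continuous in $a$. They avoid the open set $J$ for all but finitely many $a$, so they avoid it for all $a$. Thus $n_{G_a}(\lambda)$ does not depend on $a$.

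Now let $a\to0$. The normalised upper and lower spinors coming from the new shell are dilations of fixed Schwartz functions. They tend weakly to zero and their gradients tend to zero in $L^2$. By Hardy's inequality, $H$ acts on them as $+1$ and $-1$ respectively, up to an error tending to zero. So the eigenvalues of $H_{G_a}$ converge to those of $H_G$, together with $+1$ and $-1$, each repeated $\dim\cY_l$ times. As $\lambda\notin\sigma(H_G)$, we get $n_{G_a}(\lambda)=n_G(\lambda)$. Adding one shell at a time, we conclude that
\[
n_G(\lambda)=n_Z(\lambda)\qquad\text{for every Gaussian space }G\supset Z.
\]

However, Theorem~\ref{thm:bounded}-(ii), applied to radially complete sequences which contain $Z$ for $\ell$ large, provides $G\supset Z$ with $n_G(\lambda)=n_{\cS}(\lambda)$. Proposition~\ref{prop:collapse} provides another one with $n_G(\lambda)\geq n_{\cS}(\lambda)+2$. This contradiction proves the first statement.

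For the second statement, let $(J_n)$ enumerate the open subintervals of $(-1,1)$ with rational endpoints, and let $(Z_n)$ enumerate the shells with rational exponent. Starting from $G_0=Z$, choose $G_n\supset G_{n-1}+Z_n$ such that $H_{G_n}$ has an eigenvalue in $J_n$. Every neighbourhood of a point of $[-1,1]$ contains infinitely many $J_n$, so $[-1,1]\subset\sigma(H,\cL)$. Finally, $\bigcup_nG_n$ is dense in $H^2$ and $\sd H^2$ is dense in $H^1$. Hence $\bigcup_n\cL(G_n)$ is dense in $H^1(\R^3,\C^4)$.
\end{proof}

\end{document}
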